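\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spare}{\operatorname{spare}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\title{Nearly Tight Ordinal Approximation of Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to $n$ agents with additive valuations. An agent's $1$-out-of-$d$ maximin share (MMS) is the value she can secure by splitting the goods into $d$ bundles and keeping the worst one. Let $\kappa(n)$ be the least $k$ for which $1$-out-of-$(n+k)$ MMS allocations always exist. Akrami, Garg, Sharma and Taki proved $\kappa(n)\le 4\lceil n/3\rceil-n$. The best known bounds are $\kappa(n)=O(\log^2 n)$, due to Feige and Grinberg, and $\kappa(n)=\Omega(\log^* n)$, due to Farhat.

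We improve both. We show that $1$-out-of-$(n+O(\log n\,(\log\log n)^4))$ MMS allocations always exist, and that $\Omega(\log n)$ additional bundles are necessary. This determines $\kappa(n)$ up to a factor of $O((\log\log n)^4)$.
\end{abstract}

\section{Introduction}

A basic problem in economics and computer science is to divide a set $M$ of indivisible goods fairly among $n$ agents. Throughout, agent $i$ has a nonnegative additive valuation $v_i$. A proportional division need not exist, which led Budish~\cite{Budish} to the \emph{maximin share}. For an integer $d$, let
\[
\MMS_i^d:=\max_{(P_1,\dots,P_d)}\ \min_j v_i(P_j),
\]
where the maximum is over the partitions of $M$ into $d$ bundles. The MMS value of agent $i$ is $\MMS_i^n$. It is not always possible to give every agent this value~\cite{KPW}, and two relaxations have been studied extensively.

\paragraph{\boldmath $\alpha$-MMS.}
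The multiplicative relaxation asks that each agent $i$ receive value at least $\alpha\cdot\MMS_i^n$. The factor $\alpha=7/9$ is always attainable~\cite{HZ}. The best factor tends to $1$ as $n$ grows~\cite{FG2,Lin}, but it is at most $1-\Omega(1/\log n)$~\cite{FG3}.

\paragraph{\boldmath $1$-out-of-$d$ MMS.}
The ordinal relaxation asks that each agent $i$ receive value at least $\MMS_i^d$, for some $d>n$. This gets easier as $d$ grows. Let $\kappa(n)$ be the least $k$ such that every instance with $n$ agents has a $1$-out-of-$(n+k)$ MMS allocation.

Existence was shown for $d=2n-2$~\cite{AS}, for $d=\lceil 3n/2\rceil$~\cite{HS}, for $d=\lfloor 3n/2\rfloor$~\cite{HSS}, and then, by Akrami, Garg, Sharma and Taki~\cite{AGST}, for $d=4\lceil n/3\rceil$. Recently, Ezra and Garbuz~\cite{EG} proved $\kappa(n)=O(\sqrt{n\log n})$, and Feige and Grinberg~\cite{FG1,FG2} proved $\kappa(n)=O(\log^2 n)$. Our first result removes almost all of one logarithmic factor.

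\begin{theorem}\label{thm:upper}
Every instance with $n$ agents has a $1$-out-of-$d$ MMS allocation for some $d=n+O(\log n\,(\log\log n)^4)$.
\end{theorem}

Equivalently~\cite[Lemma 1]{AGST}, any prescribed set containing all but $O(\log n\,(\log\log n)^4)$ of the agents can receive their full MMS values. The number of goods is unrestricted. We make no claim about running time.

The proof rounds a fractional allocation and then lets agents trade many small goods for a few large ones, or the reverse. In bin packing, gluing small items into containers is what allowed Rothvoss~\cite{Rothvoss} and Hoberg and Rothvoss~\cite{HR} to improve the $O(\log^2 n)$ bound of Karmarkar and Karp~\cite{KK}. Their arguments sort the containers by size. Our agents need not agree on the order of containers, and the main work is to find a substitute for that order. Section~\ref{sec:overview} gives an overview.

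It was long open whether $\kappa(n)\le1$~\cite{KPW}. Farhat~\cite{Farhat} answered this negatively by proving $\kappa(n)=\Omega(\log^* n)$. Our second result shows that Theorem~\ref{thm:upper} is nearly optimal.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $n$, some instance with $n$ agents has no $1$-out-of-$(n+\lfloor c\log n\rfloor)$ MMS allocation.
\end{theorem}

Thus $\kappa(n)=(\log n)^{1+o(1)}$. We do not determine the exact order: whether $\kappa(n)=\Theta(\log n)$ remains open.

\subsection{Further Related Work}

For four agents, five bundles suffice~\cite{Schw}. Farhat's lower bound adapts OpenAI's proof that the configuration LP of bin packing has an unbounded additive gap~\cite{OpenAI}. It needs only two distinct valuations, whereas our construction is different and uses $\Theta(\log n)$ of them. Farhat also shows that $O(\log n)$ extra copies of goods suffice for exact MMS when all MMS partitions consist of triples.

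Several of our ingredients have precedents. Ezra and Garbuz~\cite{EG} round distributions over acceptable bundles in an ordered instance, and keep evenly spaced goods in reserve. Lemma~\ref{lem:round} is a variant of the discrepancy arguments of Beck and Fiala~\cite{BF} and Bohus~\cite{Bohus}. Lemma~\ref{lem:sparse} uses the pigeonhole argument for sparse integer solutions from~\cite{ES,ADEOW}. In the lower bound, we force equalities by a sum of squares, as in Behrend's construction~\cite{Behrend}, and we separate the types of agents by a device resembling a locally decodable code~\cite{KT}.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, and logarithms are to base $2$. In Sections~\ref{sec:prelim} and~\ref{sec:upper}, a bundle is \emph{acceptable} to an agent if she values it at least $1$. An instance with goods $[m]$ is \emph{ordered} if $v_i(1)\ge\dots\ge v_i(m)$ for all $i$.

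\begin{lemma}[\cite{BL,BK}]\label{lem:order}
Sort each agent's values to obtain an ordered instance. For every allocation of the ordered instance, the original instance has an allocation in which each agent gets at least the same value.
\end{lemma}

A \emph{request} is a multiset of goods, that is, a vector $z\in\Z_{\ge0}^m$. Its value to agent $i$ is $\sum_x z_xv_i(x)$.

\begin{lemma}\label{lem:hall}
In an ordered instance, suppose that the agents' requests together contain at most $j$ copies of goods from $[j]$, for every $j$. Then some allocation gives every agent at least the value of her request.
\end{lemma}
\begin{proof}
List all requested copies by increasing index. The $t$-th copy has index at least $t$. Replace it by good $t$.
\end{proof}

The next two lemmas are proved in Appendix~\ref{sec:missing}.

\begin{lemma}\label{lem:few}
In an ordered instance, suppose that every agent can partition the goods into $d\ge3$ acceptable bundles. Then the goods can be merged into at most $d^3+d^2$ composite goods, from which every agent can form $d-2$ disjoint acceptable bundles.
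\end{lemma}

A family of sets is \emph{laminar} if any two members are disjoint or nested. Its \emph{height} is the largest number of members in a nested chain.

\begin{lemma}\label{lem:round}
Let $\cL_1,\dots,\cL_F$ be laminar families of height at most $H\ge2$ on finite ground sets. Each agent has a distribution over finitely many options. Each option places at most $s_f$ points, with weights in $[0,1]$, in the ground set of $\cL_f$; several points may coincide. Then we can choose one option from each agent's support so that, for every $f$ and $A\in\cL_f$, the total weight placed in $A$ differs from its expectation by $O(Fs_f\log^2H)$.
\end{lemma}

\section{1-out-of-\texorpdfstring{$(n+O(\log n\,(\log\log n)^4))$}{(n+O(log n (log log n)\textasciicircum4))} MMS}\label{sec:upper}

We first reduce Theorem~\ref{thm:upper} to a statement in which a few agents, of our choice, may be left unserved.

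\begin{theorem}\label{thm:core}
There is a constant $C$ such that the following holds for all sufficiently large $L$. Consider an ordered instance with $n$ agents and $m=2^L-1$ goods, in which every agent has $D\ge n+1$ disjoint acceptable bundles. Then all but at most $CL\log^4L$ agents can be assigned acceptable requests that together contain at most $(n+1)j/D$ copies of goods from $[j]$, for every $j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n$ is large. Let
\[
L=\lceil3\log n\rceil+4,\qquad K=\lceil CL\log^4L\rceil,\qquad D=n+K+1,\qquad d=D+K+2\le2n.
\]
Agents with $\MMS_i^d=0$ need nothing, so we may give them any valuation with a positive share (if there is none, we are done). Scale so that every $\MMS_i^d$ equals $1$. Apply Lemma~\ref{lem:order}, then Lemma~\ref{lem:few}, and then Lemma~\ref{lem:order} again. At most $12n^3<2^L-1$ goods remain. Set aside the best $K$ of them; every agent still has $D$ disjoint acceptable bundles. Renumber the other goods, add worthless goods until $m=2^L-1$, and apply Theorem~\ref{thm:core}.

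Each unserved agent $i$ gets her own set-aside good $g$ and the request $\{D,2D,3D,\dots\}\cap[m]$. This is acceptable, because
\[
D\Bigl(v_i(g)+\sum_{t\ge1}v_i(tD)\Bigr)\ge v_i([m])\ge D.
\]
All requests together contain at most $(n+1)j/D+Kj/D=j$ copies from $[j]$, so Lemma~\ref{lem:hall} applies.
\end{proof}

In the rest of this section we prove Theorem~\ref{thm:core}. We put $Q=L^{11}$ and $\rho=(n+1)/(nD)$.

\subsection{Technical Overview}\label{sec:overview}

We give each agent a distribution over acceptable requests, each made of a few \emph{containers}. A container consists of $2^b$ copies of one good. For fixed $b$, all agents order the containers in the same way, so the containers lie on $L$ ordered \emph{lines}. Rounding the distributions overloads each line by about $L$ containers. Paying for every line separately would cost about $L^2$ agents.

Trades allow the overload to move between lines. After trading, the only relevant constraints are given by the \emph{closed cuts}, the sets of containers out of which few trades lead. The key fact, Lemma~\ref{lem:cross}, is that two closed cuts can hardly cross. Roughly, an agent who holds a container of small goods either accepts a given container of larger goods in its place, or prefers the small goods. In the second case she will make the opposite trade, and she has the larger goods to offer, because her distribution uses almost all goods at the same rate.

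From this we derive one laminar family in which every closed cut is a combination of $O(L)$ sets (Lemma~\ref{lem:structure}). Rounding with respect to this family leaves a total overload of about $L$.

\subsection{Containers and Trades}

For $x\in[m]$ and $0\le b<L$, the \emph{container} $(x,b)$ is the request consisting of $2^b$ copies of good $x$. We call $x$ its \emph{position}. We also regard $(x,b)$ as a \emph{node}, and call $[m]\times\{b\}$ \emph{line $b$}. Smaller positions lie to the left.

\begin{lemma}\label{lem:sparse}
Every agent has a distribution over acceptable requests $z$ such that $\E z_x\le\rho$ for all $x$, and each request is a sum of at most $L$ distinct containers.
\end{lemma}
\begin{proof}
If $\prod_x(z_x+1)\le2^L$, then the binary expansions of the $z_x$ write $z$ as a sum of at most $\sum_x\log(z_x+1)\le L$ containers. By the minimax theorem, it suffices to find, for each probability vector $p$ on $[m]$, an acceptable $z$ with $\prod_x(z_x+1)\le2^L$ and $p\cdot z\le\rho$.

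Give good $x$ the cost $c_x=\lfloor mnp_x\rfloor+1$. The costs sum to at most $m(n+1)$, so some acceptable bundle costs at most $m(n+1)/D\le m$. Among the acceptable requests, choose $z$ of minimum cost, then of maximum value, and then lexicographically largest. We have $p\cdot z\le c\cdot z/(mn)\le\rho$.

Suppose that two distinct requests $z',z''\le z$ have the same cost. Then $z\pm(z'-z'')$ are requests of the same cost as $z$, and one of them contradicts the choice of $z$. Hence the $\prod_x(z_x+1)$ subrequests of $z$ have distinct costs in $\{0,\dots,m\}$.
\end{proof}

Let $z^i$ be the random request of agent $i$. The \emph{mass} $\mu(I)$ of a set $I$ of nodes is the expected total number of containers in $I$. A node on line $b$ has \emph{volume} $2^{-b}$, and $\vol(I)$ is the total volume of $I$. Each agent contributes at most $\rho\vol(I)$ to $\mu(I)$. In particular, $\mu(I)\le\vol(I)$. Define
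\begin{equation}\label{eq:spare}
\spare(j):=\sum_i\sum_{x\le j}\bigl(\rho-\E z^i_x\bigr)=n\rho j-\sum_b2^b\mu\bigl([j]\times\{b\}\bigr).
\end{equation}
Every term of the double sum is nonnegative.

We modify the distributions once. For each line in turn, move probability to the empty request from requests that contain the leftmost remaining container of that line. Stop when total probability $1$ has been moved or the line has no mass left. From now on, all notation refers to the modified distributions. The empty request has total probability at most $L$, and
\begin{equation}\label{eq:big}
\mu(x,b)>0\quad\Longrightarrow\quad\spare(x)\ge2^b.
\end{equation}

Fix lines $b$ and $b'$. A container $(x,c)$ of agent $i$ is \emph{$(b,b')$-eligible} if $c\ge b-b'$. Its \emph{weight} is $\omega=\min(1,2^{c-b})$. Its \emph{reach} is the largest $y$ with $2^{b'}v_i(y)\ge2^bv_i(x)$, or $0$ if there is none. Both $\omega2^b\le2^c$ and $\omega2^{b'}$ are integers. So, for any good $y$ up to the reach, the owner can \emph{trade} $\omega2^b$ copies of $x$ for $\omega2^{b'}$ copies of $y$ without losing value.

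Let $\Gamma$ be the directed graph on the nodes and an extra vertex $\infty$, with three kinds of arcs:
\begin{enumerate}
\item \emph{left arcs} $(x,b)\to(x-1,b)$;
\item arcs $(x,b)\to\infty$ whenever $\spare(x)\ge Q2^b$;
\item \emph{trade arcs} $(x,b)\to(y,b')$ whenever the $(b,b')$-eligible containers with position at most $x$ and reach at least $y$ have expected total weight at least $Q$.
\end{enumerate}
A \emph{cut} is a set of nodes that no left arc leaves, so it meets every line in an initial segment. A cut is \emph{closed} if no arc of $\Gamma$ leaves it.

\begin{lemma}\label{lem:structure}
There is a laminar family $\cL$ of sets of nodes, of height $L^{O(1)}$, such that every closed cut $\theta$ satisfies
\[
\one_\theta=\sum_{A\in\cL}\lambda_A\one_A+\one_R\qquad\text{with}\qquad\sum_A|\lambda_A|=O(L),
\]
for some set $R$ that is covered by at most $L$ members of $\cL$, each of mass less than $2$.
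\end{lemma}

We prove Lemma~\ref{lem:structure} in Section~\ref{sec:structure}. First we use it to prove Theorem~\ref{thm:core}.

\subsection{Algorithm}

\paragraph{Step 1: Rounding.}
Rank the containers of each request by nonincreasing value to its owner, starting from rank $1$. A container has \emph{class} $a$ if its rank lies in $[2^a,2^{a+1})$. There are $O(\log L)$ classes. Let $\mu_a$ be the mass of class $a$. Let $\nu_a$ be the integer measure on the nodes whose prefix sums on each line are those of $\mu_a$, rounded down. Put $\nu=\sum_a\nu_a$.

An option of an agent is a request from her distribution together with an independent, uniformly random \emph{tag} $(b,b',e,e')$, where $0\le b,b'<L$ and $0\le e,e'\le L$. There are at most $4L^4$ tags. A \emph{box} is a tuple $(b,b',I,I')$, where $I$ and $I'$ are dyadic intervals of $\{0,\dots,m\}$. An option with tag $(b,b',e,e')$ places each of its $(b,b')$-eligible containers, with its weight, in one box $(b,b',I,I')$. Here $I$ has length $2^e$ and contains the position, and $I'$ has length $2^{e'}$ and contains the reach.

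Apply Lemma~\ref{lem:round} to the following $O(\log L)$ families:
\begin{itemize}
\item for each class $a$, a copy of $\cL$ that counts the containers of class $a$, with $s_f=2^a$;
\item the dyadic intervals of all lines, counting all containers, with $s_f=L$;
\item the individual boxes, with $s_f=L$;
\item a single set that counts empty requests, with $s_f=1$.
\end{itemize}
Every error is $O(s_f\log^3L)$. Let $X_a$ count the chosen containers of class $a$, and let $X=\sum_aX_a$. For some $E=O(L\log^3L)$ we obtain:
\begin{enumerate}
\item[(R1)] $X_a(\theta)\le\nu_a(\theta)+2^aE$ for every class $a$ and every closed cut $\theta$;
\item[(R2)] $X(\theta)\le\nu(\theta)+L^4$ for every cut $\theta$;
\item[(R3)] the weight in each box is at least its expectation minus $L^2$;
\item[(R4)] only $O(L)$ agents get the empty request.
\end{enumerate}
Indeed, (R1) follows from Lemma~\ref{lem:structure}, and (R2) holds because a cut is a disjoint union of $O(L^2)$ dyadic intervals. In both cases, replacing $\mu_a$ by $\nu_a$ costs at most $L$ per class. The agents in (R4) remain unserved.

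\paragraph{Step 2: Removing the overload of closed cuts.}
For each class $a$, consider the chosen containers of class $a$ that cannot reach $\infty$ in $\Gamma$. Match as many as possible to distinct units of $\nu_a$ that they can reach. The nodes reachable from any set of these containers form a closed cut. By (R1) and the deficiency form of Hall's theorem, at most $2^aE$ containers stay unmatched. Call them \emph{holes}, and call all other chosen containers \emph{solid}. Every closed cut $\theta$ contains at most $\nu(\theta)$ solid containers, because they are matched inside $\theta$.

\begin{lemma}\label{lem:holes}
After dropping $O(L\log^4L)$ agents, we can replace each hole of the remaining agents by a distinct solid container of a dropped agent, without lowering the value of any remaining request.
\end{lemma}
\begin{proof}
Let $y_i$ be the sum of $1/\mathrm{rank}$ over the holes of agent $i$. Each class contributes at most $E$ to $Y:=\sum_iy_i$, so $Y=O(L\log^4L)$. Drop the at most $4Y$ agents with $y_i\ge1/4$, and reset their $y_i$ to $0$.

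Consider a hole of rank $j$ of any other agent $i$. Fewer than $j/4$ of her first $j$ containers are holes. Spread one unit of load from this hole evenly over the solid containers among her first $j$. Each of them is worth at least as much to her as the hole. After doing this for all holes, each solid container of $i$ carries load at most $2y_i$. Let $h_i(x,b)$ count her solid containers in $[x]\times\{b\}$, and put $\ell(x,b)=\sum_i2y_ih_i(x,b)\le2YL$. We find a small set $N^*$ of agents with
\begin{equation}\label{eq:dominate}
\sum_{i\in N^*}h_i(x,b)\ge\ell(x,b)\qquad\text{for all }(x,b).
\end{equation}

For each line $b$ and each integer $q\ge0$, call the leftmost node with $\ell(x,b)\ge2^q$ a \emph{checkpoint}, if it exists. There are $O(L\log L)$ checkpoints. Consider the polytope of all $t\in[0,1]^n$ with $\sum_it_i\le4Y$ and $\sum_it_ih_i=2\ell$ at every checkpoint. It contains $4y$, so it has a vertex, and a vertex has $O(L\log L)$ fractional coordinates. Let $N^*$ consist of the support of this vertex and, for each line, an owner of its leftmost solid container. Then $|N^*|=O(L\log^4L)$. If $\ell(x,b)<1$, these owners give~\eqref{eq:dominate}. If $2^q\le\ell(x,b)<2^{q+1}$, the checkpoint for $q$ gives it.

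By~\eqref{eq:dominate}, the load on each line can be moved weakly to the left onto the solid containers of $N^*$, with at most one unit on each. This is a fractional matching of all the holes under consideration to containers that their owners value at least as much. Hence there is an integral such matching. Drop $N^*$ and use it.
\end{proof}

No further agents will be dropped. Let $X'$ count the containers now held by the remaining agents. These are distinct solid containers, so
\begin{equation}\label{eq:after}
X'(\theta)\le\nu(\theta)\ \text{ for closed cuts},\qquad X'(\theta)\le\nu(\theta)+L^4\ \text{ for all cuts}.
\end{equation}
Call an agent \emph{touched} if she had a hole or was dropped in this step. At most $2LE+O(L\log^4L)\le L^3$ agents are touched.

\paragraph{Step 3: Trading.}
We build a flow network on the nodes, with left arcs of infinite capacity. In each box $(b,b',I,I')$ with $\min I'\ge1$, consider the containers of untouched agents. Their weights are powers of $1/2$, so we can form disjoint groups of weight exactly $1$ until less than weight $1$ remains. For each group, add an arc of capacity $1$ from $(\max I,b)$ to $(\min I',b')$. The owners in the group can together trade $2^b$ copies of goods from $[\max I]$ for $2^{b'}$ copies of good $\min I'$. Different arcs use different containers.

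Flow enters the network according to $X'$. It may be absorbed according to $\nu$. In addition, on each line, $L^4$ units may be absorbed at the leftmost node that has an arc to $\infty$ in $\Gamma$, if there is one. Let $\nu'$ denote the total absorption capacity.

\begin{lemma}\label{lem:flow}
This network has an integral flow that absorbs all of $X'$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, it suffices to show that, for every cut $\theta$, the capacity leaving $\theta$ is at least $X'(\theta)-\nu'(\theta)$. By~\eqref{eq:after}, this holds if $\theta$ is closed or has an arc to $\infty$.

Otherwise, a trade arc $(x,b)\to(y,b')$ of $\Gamma$ leaves $\theta$. The rectangle $\{0,\dots,x\}\times\{y,\dots,m\}$ splits into at most $L^2$ products of dyadic intervals. Taking the random tag into account, one of the corresponding boxes has expected weight at least $Q/(L^2\cdot4L^4)=L^5/4$. By (R3), the untouched agents place weight at least $L^5/4-L^2-L^4\ge L^4$ in it. All arcs of this box leave $\theta$, and~\eqref{eq:after} completes the proof.
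\end{proof}

Carry out the trades on the arcs used by this flow. All requests remain acceptable. Let $Z$ be obtained from $X'$ by moving one unit from the tail to the head of each such arc. No left arc leaves $[j]\times\{b\}$, so flow conservation gives $Z([j]\times\{b\})\le\nu'([j]\times\{b\})$. The number of requested copies from $[j]$ is therefore at most
\[
\sum_b2^bZ\bigl([j]\times\{b\}\bigr)
\le\sum_b2^b\mu\bigl([j]\times\{b\}\bigr)+\sum_{b:\,Q2^b\le\spare(j)}L^42^b.
\]
The last sum is at most $2L^4\spare(j)/Q\le\spare(j)$. By~\eqref{eq:spare}, the total is at most $n\rho j=(n+1)j/D$. This proves Theorem~\ref{thm:core}, given Lemma~\ref{lem:structure}.

\subsection{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

We begin by showing that closed cuts can hardly cross.

\begin{lemma}\label{lem:cross}
Let $\theta,\theta'$ be closed cuts, and let $b>b'$. Let $I\subseteq\theta\setminus\theta'$ lie on line $b$, and let $J\subseteq\theta'\setminus\theta$ lie on line $b'$. If $\mu(I)\ge3Q^2$, then $\vol(J)<\vol(I)$.
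\end{lemma}
\begin{proof}
We may assume $J\ne\emptyset$. Let $w$ and $\bar w$ be the first and last positions of $I$, and let $x$ and $\bar x$ be those of $J$. Let
\[
U=\{i:2^bv_i(w)>2^{b'}v_i(x)\}.
\]
A container in $I$ whose owner is not in $U$ is $(b,b')$-eligible, with weight $1$ and reach at least $x$. Since $\theta$ is closed, $(\bar w,b)\to(x,b')$ is not an arc. So these containers have mass less than $Q$, and the agents of $U$ contribute more than $2Q^2$ to $\mu(I)$. Hence
\begin{equation}\label{eq:U}
|U|\rho\vol(I)>2Q^2.
\end{equation}

Now consider the containers, on any line, whose owner is in $U$ and whose position is a position of $J$. They are $(b',b)$-eligible, with reach at least $w$. Since $\theta'$ is closed, $\spare(\bar x)<Q2^{b'}$. By~\eqref{eq:big}, each of them has size $2^c<Q2^{b'}$, and so its weight is at least $2^c/(Q2^{b'})$. By~\eqref{eq:spare}, in expectation they contain at least $|U|\rho|J|-\spare(\bar x)$ copies of goods. Their expected total weight is therefore at least $(|U|\rho\vol(J)-Q)/Q$. This is less than $Q$, because $(\bar x,b')\to(w,b)$ is not an arc. Thus $|U|\rho\vol(J)<2Q^2$, and~\eqref{eq:U} gives the result.
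\end{proof}

\paragraph{Cells.}
Every node has mass at most $1$. So we can split each line into intervals of mass in $[1,2)$, followed by at most one interval of smaller mass. Call these intervals \emph{pieces}. From left to right, group the pieces of mass at least $1$ into \emph{markers} of $3Q^2$ pieces, and the markers into \emph{cells} of $15L^2$ markers. The pieces left over at the right end form the \emph{remainder} of the line.

The volume of a marker lies in $[1,2^L)$. Hence, in each cell, we can select $15L$ markers whose volumes lie in one interval $[2^s,2^{s+1})$. We call this integer $s\ge0$ the \emph{level} of the cell. For a cut $\theta$ and a cell $A$, let $f_\theta(A)$ be the fraction of the selected markers of $A$ that are contained in $\theta$.

\paragraph{Atoms.}
The \emph{atoms} of level $s$ are the cells of level $s$ and the parents of the atoms of level $s-1$. Parents are formed as follows. We put the atoms of one level in an order described below, and pair off consecutive atoms, leaving at most one unpaired. The union of a pair is its \emph{parent}. The value of $f_\theta$ at a parent is the average of its two values at the pair.

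An atom of level $s$ has volume at least $2^s$, and the total volume is less than $2^{L+1}$. So all levels are at most $L$. Let $U_s(\theta)$ be the sum of $f_\theta(A)$ over the atoms $A$ of level $s$.

\begin{claim}\label{cl:clock}
Let $\theta,\theta'$ be closed cuts. If $f_\theta(A)-f_{\theta'}(A)\ge1/5$ for an atom $A$ of level $s$, then $U_s(\theta)>U_s(\theta')$.
\end{claim}
\begin{proof}
Let $\Delta_b$ be the sum of $2^{\mathrm{level}(B)-s}(f_\theta(B)-f_{\theta'}(B))$ over the cells $B$ of line $b$ that lie in atoms of level $s$. Then $U_s(\theta)-U_s(\theta')=\sum_b\Delta_b$. The two cuts are nested on each line, so the terms of $\Delta_b$ all have the same sign. Hence the positive $\Delta_b$ sum to at least $1/5$. If the claim fails, there are lines $b_1,b_2$ with $\Delta_{b_1}\ge1/(5L)$ and $\Delta_{b_2}\le-1/(5L)$.

In the cells counted by $\Delta_{b_1}$, consider the selected markers that are contained in $\theta$ but not in $\theta'$. The numbers $2^{\mathrm{level}}$ of these markers sum to $15L\cdot2^s\Delta_{b_1}\ge3\cdot2^s$, and each is at most $2^s$. At most one of the markers meets $\theta'$. So line $b_1$ has markers inside $\theta\setminus\theta'$, each of volume less than $2^{s+1}$, whose total volume is at least $2^{s+1}$. The same holds for line $b_2$ and $\theta'\setminus\theta$.

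Let $I$ be one of these markers on the line with the larger index, and let $J$ be the union of those on the other line. Then $\mu(I)\ge3Q^2$ and $\vol(J)>\vol(I)$. This contradicts Lemma~\ref{lem:cross}, with the two cuts exchanged if necessary.
\end{proof}

We order the atoms of level $s$ by
\[
\tau(A):=\min\{U_s(\theta):\theta\text{ closed},\ f_\theta(A)\ge3/5\},
\]
where $\min\emptyset=\infty$. Fix a closed cut $\theta$ and write $f=f_\theta$. If $\tau(A)>U_s(\theta)$, then $f(A)<3/5$. If $\tau(A)\le U_s(\theta)$, then $f(A)>2/5$ by Claim~\ref{cl:clock}. So all but at most one pair $(A,A')$ of each level is \emph{consistent}, meaning that both values are below $3/5$ or both are above $2/5$.

\paragraph{The family.}
Let $\cL$ consist of all pieces, all atoms, and all unions of the first few pieces of a cell or remainder. It is laminar and has height $O(Q^2L^2)$. It remains to decompose $\one_\theta$.

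Put $g=\min(f,1-f)$. If $f\le3/5$, then $f\le\frac32g$, and symmetrically for $1-f$. So a consistent pair with parent $P$ satisfies
\[
g(P)\le\tfrac34\bigl(g(A)+g(A')\bigr),\qquad|f(A)-f(A')|\le\tfrac32\bigl(g(A)+g(A')\bigr).
\]
Let $\Phi_s$ be the sum of $g$ over the atoms of level $s$, with $\Phi_{-1}=0$. Let $t_s$ be the number of cells of level $s$ that meet both $\theta$ and its complement. Then $\Phi_s\le\frac34\Phi_{s-1}+1+t_s$. Each line has at most one such cell, so $\sum_st_s\le L$ and $\sum_s\Phi_s=O(L)$.

Start from $\sum_Bf(B)\one_B$, summed over all cells, and apply, level by level, the identity
\[
f(A)\one_A+f(A')\one_{A'}=f(P)\one_P+\tfrac12\bigl(f(A)-f(A')\bigr)(\one_A-\one_{A'}).
\]
Each level has at most one inconsistent pair and at most one unpaired atom. So we obtain a combination of atoms whose coefficients have absolute sum at most $\sum_s(\frac32\Phi_s+2)=O(L)$.

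Finally, on each line, $\one_\theta-\sum_Bf(B)\one_B$ vanishes outside one cell and the remainder. There it is a combination of at most three members of $\cL$, with coefficients in $[-1,1]$, plus the indicator of a part of one piece. These parts form $R$. This proves Lemma~\ref{lem:structure}.\qed

\section{An Almost Tight Example}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The instance has about $T=\Theta(\log n)$ types of agents, with geometrically decreasing populations. In her own partition, an agent of type $s$ pays for some \emph{tickets} with large heaps of tiny \emph{grains} of kind $s$. This frees some \emph{coins}, which she needs elsewhere. In a joint allocation, the more populous types use up so many grains that no full heap of any kind remains. Each type still needs its share of the coins, so each type causes a constant deficit.

For this to work, every type must take the various bundles of its partition in nearly the right proportions. We enforce this with \emph{links}.

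\subsection{The Instance}

Let $C$ be a large constant, let $n$ be large, and put $T=\lfloor(\log n)/C\rfloor$. Fix an integer $0\le k<T/800$, and let $d=n+k$. The constants in $O(\cdot)$ below do not depend on $C$. The types are $0,\dots,T$, and exactly $\lfloor4^{-s}n\rfloor$ agents have type at least $s$. Let $n_s$ be the number of agents of type $s$.

Each type has five additive \emph{scores} $u_1,\dots,u_5$, and the valuation $\sum_t\varepsilon^{t-1}u_t$. In this section, a bundle is \emph{acceptable} if its value is at least $100$. For small enough $\varepsilon>0$, this happens exactly when $(u_1-100,u_2,\dots,u_5)$ is lexicographically nonnegative. The first nonzero score of every good will be positive, so the valuations are nonnegative.

\paragraph{Parameters.}
Let $e_0,\dots,e_T$ be the standard basis of $\Z^{T+1}$. Let $B(R)$ be the set of points of $\Z^{T+1}$ with $\ell_1$-norm at most $R$. For $\gamma\ge1$ we have $|B(\gamma T)|\le O(\gamma)^{T+1}$, which is less than $(25/24)^{\gamma T}$ for a large integer constant $\gamma$. So there is $R=O(T)$ such that $Y=B(R)$ and $Y^+=B(R+1)$ satisfy
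\[
|Y^+|\le\tfrac{25}{24}|Y|,\qquad|Y^+|=2^{O(T)}.
\]
Let $J=6T+1$. For $0\le r\le J$, put $a_r=2^{6T-r}S$, and let $A=\sum_ra_r$. Here $S$ is the largest multiple of $2|Y|$ for which $A\le(1-8^{-T})d$. For large $C$,
\begin{equation}\label{eq:size}
d-A\le2\cdot8^{-T}d,\qquad S\ge2^{(C-7)T}.
\end{equation}
Define the integer $G$ by $2^{G-1}<S\le2^G$. For $0\le\ell\le T$, put
\[
\sigma_\ell=6T-4\ell,\qquad c_\ell=2\cdot4^\ell S.
\]
Then $\sigma_\ell$ is even and $a_{\sigma_\ell}=16^\ell S$. Finally, let $P_0=0$, let $P_s=4^s/2$ for $s\ge1$, and let $P=P_T$.

\paragraph{Role heads and links.}
For $0\le r\le J$, there are $a_r$ \emph{heads of role $r$}. Each has a \emph{label} $y\in Y$, and all labels occur equally often. For each \emph{station} $r\in[J]$, each $\beta\in\{-1,1\}$ and each $x\in Y^+$, there are $a_{r-1}/|Y|$ copies of each of the \emph{links} $(r,\tin,\beta,x)$ and $(r,\tout,\beta,x)$.

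For type $s$, the \emph{prescribed links} of a head with role $r$ and label $y$ are, for both signs $\beta$:
\begin{itemize}
\item one copy of $(r+1,\tin,\beta,y+\beta e_s)$, if $r<J$;
\item two copies of $(r,\tout,\beta,y+\beta e_s)$, if $r>0$.
\end{itemize}
Together, the heads use exactly the links with $x\in Y+\beta e_s$. The other links of station $r$ split into \emph{twins} $\{(r,\tin,\beta,x),(r,\tout,\beta,x)\}$. The number of these twins is independent of $s$ and is at most $a_{r-1}/12$.

For $r<J$, \emph{mark} that many heads of the smallest odd role above $r$ with station $r$. No head needs two marks, since $(a_{r'-2}+a_{r'-3})/12=a_{r'}$. For $r=J$, create that many \emph{terminal heads}, marked with station $J$. A marked head is meant to take one twin from the station of its mark. Heads of even roles are unmarked.

\paragraph{The other goods.}
\begin{itemize}
\item There are $P$ \emph{tickets}.
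\item For $0\le h<G$, there are $P2^h$ \emph{debtors} with debt $2^{-h}$.
\item For $1\le h\le G$, there are $P2^h$ \emph{coins} of denomination $2^{-h}$. There are also $S+P$ \emph{blank} coins, of denomination $0$. The total denomination equals the total debt.
\item For $1\le\ell\le T$, there are $16^\ell S=P_\ell c_\ell$ \emph{grains} of kind $\ell$.
\end{itemize}
Tickets and debtors also count as heads. The tickets, debtors and terminal heads number at most $3\cdot4^TS\le8^{-T}d$. So we can add \emph{idle heads} until there are exactly $d$ heads. A debtor has two \emph{coin slots}, a head of role $\sigma_0$ has one, and other heads have none.

\paragraph{Scores.}
Scores that are not specified are $0$. The first two scores are common to all types. The last three are given for type $s$.

\begin{enumerate}
\item A coin has $u_1=1$, and a link has $u_1=3$. A head has $u_1$ equal to $100$ minus the score of its prescribed links, its twin and its coin slots. Thus $u_1\ge75$ for every head, and $u_1(M)=100d+P$.

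\item Give every good a \emph{code}, with one block in $\Z^3\times\Z^{T+1}$ for each station. The link $(r,\tin,\beta,x)$ has $(1,0,\beta,x)$ in block $r$, and the link $(r,\tout,\beta,x)$ has $(0,1,-\beta,-x)$ there. Their other blocks are zero. The code of a head is minus the total code of its prescribed links and its twin, which does not depend on the type. Coins and grains have code zero.

There are $2^{O(T)}$ distinct codes, and hence $2^{O(T)}$ sums of at most $100$ codes. A linear form with random integer coefficients from a range of size $2^{O(T)}$ is nonzero on every nonzero such sum, with positive probability. Fix such a form, and let $u_2$ be its value on the code. Then $u_2(M)=0$, and every good has $|u_2|\le W$ for some $W=2^{O(T)}$.

\item Let $\Lambda_r=(2(R+2)^2+1)^r$. A link $(r,\cdot,\beta,x)$ has $u_3=-\Lambda_r\|x-\beta e_s\|_2^2$. The score of a head is minus the score of its prescribed links. If it is marked with station $r$, we add the \emph{allowance} $2\Lambda_r(R+2)^2$. The allowance covers any twin of station $r$, and it is less than $\Lambda_{r+1}$.

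\item A coin has $u_4$ equal to its denomination. A debtor has $u_4$ equal to minus its debt. A head of role $\sigma_0$ has $u_4=-P_s2^{-G}$.

\item Choose $\eta_0,\dots,\eta_T>0$ with $\eta_\ell>\sum_{\ell'>\ell}16^{\ell'}S\eta_{\ell'}$. A grain of kind $\ell\ge s$ has $u_5=\eta_\ell$. A head of role $\sigma_\ell$ with $\ell>s$ has $u_5=-\eta_\ell$. A ticket has $u_5=-c_s\eta_s$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{lem:partition}
Every agent can partition the goods into $d$ acceptable bundles.
\end{lemma}
\begin{proof}
Let the agent have type $s$. Form one bundle for each head, and add its prescribed links and, if it is marked, a twin. For each $\ell>s$, add one grain of kind $\ell$ to each head of role $\sigma_\ell$. Give $c_s$ grains of kind $s$ to each of $P_s$ tickets, and one blank coin to each of the other tickets. Grains of kinds below $s$ may go anywhere.

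By default, a debtor with debt $2^{-h}$ gets two coins of denomination $2^{-h-1}$, and a head of role $\sigma_0$ gets a blank. For $s=0$ this completes the partition.

For $s\ge1$, put $h_s=G-2s+1$. Give three blanks to each of $P_s$ debtors with debt $1$. Their bundles have $u_1=101$, and $2P_s$ coins of denomination $1/2$ become free. For $h=1,\dots,h_s-1$, we have $P_s2^h$ free coins of denomination $2^{-h}$. Use each of them, together with a blank, to pay a debt of $2^{-h}$. This frees $P_s2^{h+1}$ coins of the next denomination.

In the end, $2^G$ coins of denomination $2^{-h_s}=P_s2^{-G}$ are free. Give one to each of the $S$ heads of role $\sigma_0$, instead of its blank. Fewer than $2^{G-1}$ are left, and they replace blanks of the $2^{G-1}$ debtors changed last. The number of coins used is the number of slots plus $P$, and every nonblank coin is used. So the supply of blanks is exactly right.

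Every bundle now has either $u_1=101$, or $u_1=100$ and $u_2,\dots,u_5\ge0$.
\end{proof}

It suffices to show that the $n$ agents cannot all get acceptable bundles. Suppose that they do. Call an agent's bundle \emph{tight} if $u_1=100$. A tight bundle has at most one head. The excesses $u_1-100$ of the agents' bundles and the scores $u_1$ of the unallocated goods sum to $100k+P$. A non-tight bundle with $t$ heads has excess at least $t$. Therefore,
\begin{equation}\label{eq:heads}
\text{at most $100k+P$ heads lie outside tight bundles.}
\end{equation}
Call a tight bundle \emph{regular} if it has a head and $u_2=0$. Let $m_{s,r}$ be the number of agents of type $s$ whose bundle is regular and has a head of role $r$.

\begin{lemma}\label{lem:roles}
For all $s$ and $r$, we have $m_{s,r}\ge a_r(n_s/d-3\cdot8^{-T})$. Moreover, a regular bundle whose head has an even role has $u_3=0$, and contains as many coins as the head has slots.
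\end{lemma}

Before proving Lemma~\ref{lem:roles}, we use it to reach a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s<\ell$, and consider a regular bundle of type $s$ with a head of role $\sigma_\ell$. It has no coins and $u_2=u_3=u_4=0$. So $u_5\ge0$, and the bundle contains a grain of kind at most $\ell$. By Lemma~\ref{lem:roles}, for large $T$, the number of such bundles is
\[
\sum_{s<\ell}m_{s,\sigma_\ell}\ge16^\ell S\bigl(1-4^{-\ell}-k/d-3T8^{-T}\bigr)\ge16^\ell S-1.1\cdot4^\ell S.
\]
Summing over $\ell\le s$, we see that at most
\[
1.1\sum_{\ell\le s}4^\ell S<c_s
\]
grains of kinds at most $s$ lie outside bundles with role heads.

A tight bundle with a ticket contains only the ticket and grains. If its owner has type $s$, it needs $c_s$ grains of kind $s$, which are not available. (For $s=0$ there are none.) So all $P$ tickets lie outside tight bundles. By~\eqref{eq:heads}, at most $100k$ debtors do.

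A tight bundle with a debtor consists of the debtor, two coins and possibly grains. It has $u_2=u_3=0$, so its coins cover the debt. Every debt is at most $1$, and the total denomination equals the total debt. Hence the coins outside these bundles have total denomination at most $100k$.

On the other hand, let $1\le s\le T$. By Lemma~\ref{lem:roles}, $m_{s,\sigma_0}\ge4^{-s}S/2$. Each of these bundles has $u_2=u_3=0$, so it holds a coin of denomination at least $P_s2^{-G}$. Together they hold at least $S2^{-G}/4>1/8$. Summing over $s$ gives $T/8\le100k$, contrary to the choice of $k$.

By Lemma~\ref{lem:partition}, $\MMS_i^d\ge100$ for every agent. So the instance has no $1$-out-of-$(n+k)$ MMS allocation, and $k$ can be taken to be $\lfloor c\log n\rfloor$ for a small constant $c>0$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:roles}}

There are at most $100k+P$ non-tight bundles. So the goods outside tight bundles have total score $u_1$ at most $101(100k+P)$, and total score $u_2$ at least $-101(100k+P)W$. Every tight bundle has an integer score $u_2\ge0$, and $u_2(M)=0$. Hence at most $101(100k+P)W$ tight bundles have $u_2>0$. With~\eqref{eq:heads}, all but $V_0=2^{O(T)}$ heads lie in regular bundles, and all but $V_0$ agents have regular bundles.

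Consider a regular bundle of type $s$. It has at most $100$ goods other than grains, so its codes sum to zero. Thus it has the intended numbers of in-links and out-links at every station. By tightness, it also has the intended number of coins. At the station of its mark, if any, it contains a twin.

Suppose that its head has role $r$ and label $y$. At each of the stations $r$ and $r+1$ that exists, the two signs $\beta$ occur equally often, and the vectors $x-\beta e_s$ have average $y$. So the score $u_3$ of the bundle equals
\[
-\sum\Lambda_{r'}\|x-\beta e_s-y\|_2^2+\xi,
\]
where the sum is over its links $(r',\cdot,\beta,x)$ with $r'\in\{r,r+1\}$. Here $\xi$ is the allowance plus the score of the twin. Thus $0\le\xi<\Lambda_r$, and $\xi=0$ if the head is unmarked. Since $u_3\ge0$, every term of the sum vanishes, and the bundle contains exactly the prescribed links at these stations. This also proves the second assertion of the lemma.

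Now fix a type $s$ and a station $r$. Assign the number $\beta x_s$ to each link $(r,\tin,\beta,x)$, and the number $-\beta x_s$ to each link $(r,\tout,\beta,x)$. These numbers sum to zero over all links, and over every twin. They also sum to zero over every regular bundle of a type other than $s$. A regular bundle of type $s$ contributes $2$ if its role is $r-1$, contributes $-4$ if its role is $r$, and contributes $0$ otherwise. At most $8V_0$ links lie outside regular bundles. Therefore,
\[
|m_{s,r-1}-2m_{s,r}|\le V:=4(R+1)V_0=2^{O(T)}.
\]
By induction on $r$, we get $|m_{s,r}-2^{-r}m_{s,0}|\le V$.

Only $d-A$ heads have no role, so
\[
n_s-(d-A)-V\le\sum_rm_{s,r}\le\frac{A}{a_0}\,m_{s,0}+(J+1)V.
\]
Using $A\le d$ and~\eqref{eq:size}, we obtain
\[
\frac{m_{s,r}}{a_r}\ge\frac{m_{s,0}}{a_0}-\frac{V}{a_r}\ge\frac{n_s}{d}-2\cdot8^{-T}-\frac{(J+2)V}{d}-\frac{2V}{S}.
\]
For large $C$, the last two fractions sum to at most $8^{-T}$.\qed

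\appendix

\section{Missing Proofs of Section~\ref{sec:prelim}}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Assume that there are more than $d^3$ goods. Keep the first $d^3$, and call the rest the \emph{tail}. Deal the tail in order, round-robin, into $d^2$ piles. These piles are the new composite goods.

Fix an agent with valuation $v$, and let $\tau$ be her value for the tail. We may assume $\tau>0$. The values of any two piles differ by at most $v(d^3)$, so every pile is worth at least $\tau/d^2-v(d^3)$.

One bundle of her partition contains at least $d^2$ of the first $d^3$ goods. Give up that bundle, and attach one of these goods to each pile. Every pile is now worth at least $\tau/d^2$. Also give up a bundle whose part in the tail is worth at least $\tau/d$; it may be the same bundle.

In each remaining bundle, replace the part in the tail, of value $\tau'$, by $\lceil d^2\tau'/\tau\rceil$ piles. The bundle stays acceptable. This uses at most $d^2(1-1/d)+(d-1)<d^2$ piles.
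\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
View each $\cL_f$ as a tree, with the ground set as its root at depth $0$. All depths are at most $H$. We change the probabilities of the options in steps. An option is \emph{alive} if its probability is strictly between $0$ and $1$, and only alive options will change. Call a subset of the $f$-th ground set \emph{heavy} if it contains more than
\[
\tau_f:=8Fs_f(1+\log H)
\]
points of alive options. Once a set is not heavy, it never becomes heavy again, and its expected weight can change by at most $\tau_f$ in all later steps together.

A \emph{segment} is a pair $A\supset A'$ of tree nodes at depths $t2^e$ and $(t+1)2^e$, for integers $t,e\ge0$. It is \emph{active} if both $A'$ and $A\setminus A'$ are heavy. In each step we preserve each agent's total probability, the expected weight of each heavy root, and the expected weight of $A\setminus A'$ for each active segment.

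We count these equations when $N>0$ options are alive. An agent with an alive option has at least two, so the agents give at most $N/2$ equations. Fix $f$ and $e$, and put $\lambda=Ns_f/\tau_f$. Any collection of disjoint heavy sets has fewer than $\lambda$ members.

Consider the tree of heavy nodes whose depth is a multiple of $2^e$. It has fewer than $\lambda$ leaves, so fewer than $2\lambda$ of its edges start at nodes with several children. For its other edges, the sets $A\setminus A'$ are pairwise disjoint, so fewer than $\lambda$ of them are heavy. There are at most $1+\log H$ values of $e$, and the root is heavy only if $\lambda>1$. Hence $\cL_f$ gives fewer than $4\lambda(1+\log H)=N/(2F)$ equations.

In total there are fewer than $N$ equations. So we can move along a nonzero solution until some option ceases to be alive. Repeat until none is alive.

Finally, fix $A\in\cL_f$. The binary expansion of its depth splits the path from the root to $A$ into at most $1+\log H$ segments. The set $A$ is the ground set minus the disjoint differences of these segments. While $A$ is heavy, the root is heavy, and each of these segments is active until its difference ceases to be heavy. So the expected weight of $A$ changes by at most $(1+\log H)\tau_f$ while $A$ is heavy, and by at most $\tau_f$ afterwards. The total is $O(Fs_f\log^2H)$.
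\end{proof}

\end{document}
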